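\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp fractional Hardy--Sobolev--Maz'ya inequalities]{Sharp fractional Hardy--Sobolev--Maz'ya inequalities in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp constant in the fractional Hardy--Sobolev--Maz'ya inequality on half-spaces, and on all convex domains, for a range of exponents $p$ which is non-empty for every order $0<s<1$ and every dimension $N\geq2$. It equals the Sobolev constant of the whole space. As $s\to0$ the range becomes $\sqrt N<ps<N$, and the threshold $\sqrt N$ is optimal. We prove more: every function has a majorant on $\R^N$ whose energy is at most the remainder in the sharp Hardy inequality.
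\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns a question of Frank and Seiringer \cite{FS2} about the remainder in the fractional Hardy inequality. Let $N\geq2$, $0<s<1$ and $1<ps<N$, and put $q:=Np/(N-ps)$. For an open set $\Omega\subset\R^N$ write $d(x):=\dist(x,\Omega^c)$ and
$$
E_\Omega[u]:=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\,,\qquad E[u]:=E_{\R^N}[u]\,.
$$
If $\Omega\subsetneq\R^N$ is convex, then
\begin{equation}\label{eq:hardy}
Q_\Omega[u]:=E_\Omega[u]-\mathcal D_{N,p,s}\int_\Omega\frac{|u|^p}{d^{ps}}\,dx\geq0\,,\qquad u\in C_0^\infty(\Omega)\,,
\end{equation}
with the optimal constant
$$
\mathcal D_{N,p,s}=2\pi^{(N-1)/2}\frac{\Gamma((1+ps)/2)}{\Gamma((N+ps)/2)}\int_0^1\frac{(1-r^{(ps-1)/p})^p}{(1-r)^{1+ps}}\,dr\,.
$$
For the half-space this is due to Bogdan and Dyda \cite{BD} ($p=2$) and to Frank and Seiringer \cite{FS2}, and for convex sets to Loss and Sloane \cite{LS}.

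The question in \cite{FS2} was whether $Q_{\R^N_+}[u]$ controls $\|u\|_q^p$. It does, by work of Sloane \cite{S} and Dyda \cite{D} for $p=2$, of Dyda and Frank \cite{DF} for $p\geq2$, and of Dyda and Kijaczko \cite{DK} for $p<2$. The paper \cite{DF} covers all convex sets. These proofs do not give the best constant, and to find it is our aim. By scaling it cannot exceed the Sobolev constant
$$
S_{N,p,s}:=\inf\left\{E[w]/\|w\|_q^p:\ 0\neq w\in\dot W^s_p(\R^N)\right\}.
$$
Here $\dot W^s_p(\R^N)=\{w\in L_q(\R^N):E[w]<\infty\}$ is the completion of $C_0^\infty(\R^N)$. There are two obstacles to equality: $Q_\Omega$ lacks the interaction between $\Omega$ and $\Omega^c$, and it contains the negative Hardy term.

\begin{theorem}[\textbf{Sharp Hardy--Sobolev--Maz'ya inequality}]\label{main}
For every $0<\delta<1$ there is an $\epsilon>0$, depending only on $\delta$, with the following property. Let $N\geq2$, $0<s<1$ and $1<ps<N$, and assume that
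\begin{enumerate}
\item[(a)] $s\leq\epsilon$ and $ps\geq\max\{\sqrt N+\delta,\ \delta N\}$, or
\item[(b)] $s\leq1-\delta$ and $ps\geq(1-\epsilon)N$.
\end{enumerate}
Then for every open convex set $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:main}
\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\geq\mathcal D_{N,p,s}\int_\Omega\frac{|u|^p}{d^{ps}}\,dx+S_{N,p,s}\left(\int_\Omega|u|^q\,dx\right)^{p/q}.
\end{equation}
Neither constant can be increased, even if the other term is dropped.
\end{theorem}

By (b), every order and every dimension occur. By (a), if $N$ and $\sigma\in(\sqrt N,N)$ are fixed, then \eqref{eq:main} holds with $s=\sigma/p$ for all large $p$. Below $\sqrt N$ this is false, even without the Hardy term.

\begin{theorem}[\textbf{Optimality of the threshold}]\label{threshold}
Let $N\geq2$ and $1<\sigma<\sqrt N$, and let $s=\sigma/p$. Then for every non-empty open convex set $\Omega\subsetneq\R^N$,
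$$
\limsup_{p\to\infty}\ \frac1{S_{N,p,s}}\ \inf_{0\neq u\in C_0^\infty(\Omega)}\frac{E_\Omega[u]}{\|u\|_q^p}\leq2^{-\sigma/N}.
$$
\end{theorem}

For these $p$ no formula is known for $S_{N,p,s}$ or for its optimizers. We do not need one, because Theorem \ref{main} follows from a statement in which no $L_q$-norm appears.

\begin{theorem}[\textbf{Majorization}]\label{major}
Under the assumptions of Theorem \ref{main}, for every $u\in C_0^\infty(\Omega)$ there is a $w\in\dot W^s_p(\R^N)$ such that
$$
w\geq|u|\qquad\text{and}\qquad E[w]\leq Q_\Omega[u]\,.
$$
\end{theorem}

Thus \emph{every} lower bound for $E[u]$ that is monotone in $|u|$ is also a lower bound for $Q_\Omega[u]$, with the same constant. An explicit example comes from the sharp inequality of \cite{FS1},
\begin{equation}\label{eq:jfa}
E[w]\geq\mathcal C_{N,p,s}\int_{\R^N}\frac{|w|^p}{|x|^{ps}}\,dx\,,\qquad w\in\dot W^s_p(\R^N)\,,
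\end{equation}
where, with any unit vector $e$,
\begin{equation}\label{eq:C}
\mathcal C_{N,p,s}=2\int_0^1r^{ps-1}\big(1-r^{(N-ps)/p}\big)^p\int_{\Sph^{N-1}}\frac{d\xi}{|\xi-re|^{N+ps}}\,dr\,.
\end{equation}

\begin{corollary}[\textbf{Hardy weights add}]\label{add}
Under the assumptions of Theorem \ref{main}, let $V\geq0$ satisfy $E[w]\geq\int V|w|^p\,dx$ on $\dot W^s_p(\R^N)$. Then $Q_\Omega[u]\geq\int V|u|^p\,dx$ on $C_0^\infty(\Omega)$. In particular, for every $x_0\in\Omega$,
$$
E_\Omega[u]\geq\int_\Omega\left(\frac{\mathcal D_{N,p,s}}{d(x)^{ps}}+\frac{\mathcal C_{N,p,s}}{|x-x_0|^{ps}}\right)|u|^p\,dx\,,
$$
and both constants are optimal.
\end{corollary}

The closest earlier result is that of Benguria, Frank and Loss \cite{BFL}, who proved the local analogue of \eqref{eq:main} for $p=2$ on $\R^3_+$; see \cite{LY} for higher derivatives and \cite{BKS} for a recent account. Whether the half-space constant is valid on convex sets was asked, in the local case, in \cite{TT,FL}. The proof in \cite{BFL} compares two Green's functions pointwise, and Theorem \ref{major} is a non-linear substitute for that comparison. In the opposite direction, the best fractional constant is smaller than $S_{N,2,s}$ if $p=2$ and $N\geq4s$ \cite{FJX,MN}. The test functions of \cite{MPSY} show likewise that \eqref{eq:main} fails whenever $N\geq sp^2$.

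Our majorant has the form $\max\{u,\Lambda\}$, where $\Lambda$ varies slowly and is built by a stopping time argument. Instead of descending to zero at $\partial\Omega$, it descends to zero at infinity. This explains the threshold. In the profile $d^{(ps-1)/p}$, jumps towards the boundary that reduce the function by a factor $\theta$ carry an energy of order $(1-\theta)^p\theta^{p/(ps-1)}$. In the profile $|x|^{-(N-ps)/p}$, the corresponding jumps towards infinity carry $(1-\theta)^p\theta^{p\cdot ps/(N-ps)}$. The second quantity is the smaller one exactly when $(ps)^2>N$.

Among our tools are the ground state representation of \cite{FS1,FS2} and the decomposition into lines of \cite{LS}. We also use a weak Harnack inequality in the spirit of Moser and of \cite{DKP}, and a covering argument of Krylov--Safonov type. We give proofs of these, since the dependence on $p$ and $N$ matters.

Our results do not decide the validity of \eqref{eq:main} for all parameters. In particular they do not cover $p=2$, and we have not computed $\epsilon$. We leave open the following question: for fixed $s$ and $N\to\infty$, does \eqref{eq:main} persist down to $p\sim\sqrt{N/s}$?

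\section{Proofs}

\subsection{Notation}

We abbreviate
$$
\sigma:=ps\,,\qquad a:=\frac{\sigma-1}p\,,\qquad k(x,y):=|x-y|^{-N-\sigma}\,,\qquad J(t):=|t|^{p-2}t\,,
$$
and $p':=p/(p-1)$, $Q:=Q_\Omega$. For $b>0$ let
$$
\phi(b):=\max_{0\leq\theta\leq1}(1-\theta)\theta^b=\frac{b^b}{(1+b)^{1+b}}\,.
$$
Then $(\log\phi)'(b)=\log(b/(1+b))<0$. With $b_0:=1/(\sigma-1)$ and $b_1:=\sigma/(N-\sigma)$ we have
\begin{equation}\label{eq:b}
\phi(b_0)^p=(1-1/\sigma)^p\,\sigma^{-1/a}\,,\qquad b_1-b_0=\frac{\sigma^2-N}{(\sigma-1)(N-\sigma)}\,.
\end{equation}

The following conventions are in force until the end of Subsection \ref{sec:a}. Put $\kappa:=\delta/4$. If $\epsilon$ is small, then each of (a) and (b) implies
\begin{equation}\label{eq:standing}
p\geq2\,,\qquad\sigma\geq\sqrt2\,,\qquad\delta N\leq\sigma\leq(1-\delta)p\,,\qquad\frac{(p-1)\sigma}N\geq1+2\kappa p\,.
\end{equation}
(Use $p\geq1/\epsilon$ in case (a) and $p\geq2(1-\epsilon)/(1-\delta)$ in case (b).) The letters $c,C$ denote positive constants depending \emph{only on $\delta$}. Since $\sigma<N\leq p/\delta$, factors $C^\sigma$ can be absorbed in $C^N$, and these in $C^p$.

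We normalize Lebesgue measure so that a ball of radius $r$ has measure $r^N$. In polar coordinates $dx=Nt^{N-1}dt\,de$, where $de$ is the uniform probability measure on $\Sph^{N-1}$. This multiplies $E$ and $Q$ by the same factor, provided $\mathcal D_{N,p,s}$ is replaced by
$$
D:=ND_1\int(e_N)_+^\sigma\,de\,,\qquad\text{where}\quad D_1:=2\int_0^1\frac{(1-r^a)^p}{(1-r)^{1+\sigma}}\,dr\,.
$$
From $1-r^a\leq1-r$ we get $D_1\leq2/(p-\sigma)$, so $D\leq C$.

For $x\in\Omega$ let $\rho(x,e):=\sup\{t:x+te\in\Omega\}\geq d(x)$. Let $n=n(x)$ be the direction from $x$ to a nearest boundary point. By convexity,
\begin{equation}\label{eq:rho}
\rho(x,e)\leq d(x)/(e\cdot n)\qquad\text{if}\ e\cdot n>0\,.
\end{equation}
The cap $\{e\cdot n\geq1/2\}$ has measure at least $3^{-N}$, because the corresponding sector of the unit ball contains $B(n/2,1/3)$.

Finally, $X$ is the space of real functions in $\dot W^s_p(\R^N)$ that vanish outside $\Omega$. For $u\in X$,
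\begin{equation}\label{eq:EQ}
Q[u]=E[u]-\int_\Omega\left(2\int_{\Omega^c}k(x,y)\,dy+\frac D{d(x)^\sigma}\right)|u(x)|^p\,dx\,.
\end{equation}
All terms are finite, since $\Omega^c$ contains a half-space at distance $d(x)$ from $x$.

\subsection{A remainder in the Hardy inequality}

For $y\in\Omega$ let $\Sigma(y):=\{e:\rho(y,-e)<\rho(y,e)\}$.

\begin{lemma}\label{remainder}
If $0\leq m\in X$, then
$$
Q[m]\geq2\int_\Omega\int_{\{z:\,e\in\Sigma(y)\}}(\theta^{-1}-1)^{p-1}\big(m(y)^p-\theta^{p-1}m(z)^p\big)_+\,k(y,z)\,dz\,dy\,,
$$
where $e=(z-y)/|z-y|$ and $\theta=(1+|z-y|/\rho(y,-e))^{-a}$.
\end{lemma}

\begin{proof}
Let $0<T\leq\infty$ and let $f\geq0$ on $(0,\infty)$ satisfy $\int_0^Tf^pt^{-\sigma}dt<\infty$. For $0<t<t'$ write $\theta=(t/t')^a$ and $d\mu=(t'-t)^{-1-\sigma}dt\,dt'$. For $r_0<1$ the substitution $r=t/t'$ gives
\begin{multline*}
\iint_{t<r_0t',\,t'<T}(1-\theta)^{p-1}f(t')^p\,d\mu-\iint_{t<r_0t',\,t<T}(\theta^{-1}-1)^{p-1}f(t)^p\,d\mu\\
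=\int_0^{r_0}\frac{(1-r^a)^p}{(1-r)^{1+\sigma}}\,dr\int_0^T\frac{f^p}{t^\sigma}\,dt\,,
\end{multline*}
and all these integrals converge. By convexity of the $p$-th power,
$$
|f(t')-f(t)|^p-(1-\theta)^{p-1}f(t')^p+(\theta^{-1}-1)^{p-1}f(t)^p\geq0\,.
$$
This expression is therefore at least $(\theta^{-1}-1)^{p-1}(f(t)^p-\theta^{p-1}f(t')^p)_+$. The same lower bound holds for its last term alone, which is what remains when $t'\geq T$. Letting $r_0\to1$ we obtain
\begin{multline*}
\iint_{t<t'<T}|f(t')-f(t)|^p\,d\mu\geq\frac{D_1}2\int_0^T\frac{f^p}{t^\sigma}\,dt\\
+\iint_{t<t',\,t<T}(\theta^{-1}-1)^{p-1}\big(f(t)^p-\theta^{p-1}f(t')^p\big)_+d\mu\,.
\end{multline*}

Now write
$$
E_\Omega[m]=N\int de\int_\Omega dy\int_0^{\rho(y,e)}|m(y+te)-m(y)|^p\,\frac{dt}{t^{1+\sigma}}\,.
$$
Call $\{y:e\in\Sigma(y)\}$ the first half of a chord of $\Omega$ with direction $e$. Its second half is the first half for the direction $-e$. Hence $E_\Omega[m]$ is at least twice the contribution of the pairs in the first halves. We apply the one-dimensional inequality on almost every such half. The remainders add up to the asserted expression. The Hardy terms add up to
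$$
\frac{ND_1}2\int_\Omega m(y)^p\int\min\{\rho(y,e),\rho(y,-e)\}^{-\sigma}\,de\,dy\,,
$$
which is at least $D\int_\Omega m^pd^{-\sigma}\,dy$ by \eqref{eq:rho}.
\end{proof}

\subsection{Supersolutions}

Given $u_0\in C_0^\infty(\Omega)$, let $u$ minimize $E$ on the closed convex set $\{u\in X:u\geq|u_0|\}$. By \eqref{eq:EQ} we have $Q[u]\leq Q[|u_0|]\leq Q[u_0]$. Moreover,
\begin{equation}\label{eq:super}
\iint J(u(x)-u(y))\,(\zeta(x)-\zeta(y))\,k(x,y)\,dx\,dy\geq0\qquad\text{for all}\ 0\leq\zeta\in X\,.
\end{equation}
So it is enough to find a majorant for a non-negative $u\in X$, $u\not\equiv0$, that satisfies \eqref{eq:super}. We fix such a function.

\begin{lemma}\label{harnack}
If $B(x_0,2r)\subset\Omega$, $\lambda>0$ and $|B(x_0,r)\cap\{u\leq\lambda\}|\geq10^{-N}r^N$, then
$$
\int_{B(x_0,r)}(u/\lambda)^{(1+\kappa)p}\,dx\leq C^pr^N.
$$
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $r=\lambda=1$. Let $v:=1+u$ and $\chi(x):=\min\{1,(2-|x|)_+\}$, and use $\zeta=\chi^pv^{-\kappa p}$ in \eqref{eq:super}. By symmetry we need only consider pairs with $v(x)>v(y)$.

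If the integrand is positive, then $\chi(y)/\chi(x)<(v(y)/v(x))^\kappa$. Bernoulli's inequality gives
$$
v(x)-v(y)\leq v(x)\,\frac{\chi(x)-\chi(y)}{\kappa\chi(x)}\,.
$$
Also $\zeta(x)-\zeta(y)\leq p\,v(x)^{-\kappa p}\chi(x)^{p-1}(\chi(x)-\chi(y))$. So the integrand is at most
$$
p\kappa^{1-p}\,v(x)^{p-1-\kappa p}\min\{1,|x-y|\}^p\,k(x,y)\,,
$$
and $x\in B_2$. On the other hand, if $y\in B_1$ and $2v(y)\leq v(x)$, the integrand is at most $-c^pv(x)^{p-1}v(y)^{-\kappa p}k(x,y)$. Therefore
\begin{equation}\label{eq:cacc}
\int_{B_2}v(x)^{p-1}\int_{B_1\cap\{2v\leq v(x)\}}v(y)^{-\kappa p}k(x,y)\,dy\,dx\leq C^p\int_{B_2}v^{p-1-\kappa p}\,dx\,.
\end{equation}
If $v(x)\geq4$, the inner integral is at least $c^p$ by hypothesis. The part of the right side where $v$ exceeds a large constant can thus be absorbed on the left. We get $\int_{B_2}v^{p-1}dx\leq C^p$, and so the right side of \eqref{eq:cacc} is at most $C^p$.

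Now let $x\in B_1$. The set $B_2\cap\{2v>v(x)\}$ has measure at most $(C/v(x))^{p-1}=:t^N/2$, and $t\leq1/2$ once $v(x)$ exceeds a constant. In that case $B_1\cap B(x,2t)$ contains a ball of radius $t$, and $2v\leq v(x)$ on half of it. By \eqref{eq:standing} the inner integral in \eqref{eq:cacc} is then at least
$$
c^p\,v(x)^{-\kappa p}\,t^{-\sigma}\geq c^p\,v(x)^{1+\kappa p}.
$$
Inserting this into \eqref{eq:cacc} proves the lemma.
\end{proof}

\subsection{Construction of the majorant}

Put
$$
M:=2/\sqrt\delta\,,\qquad\eta:=(200M)^{-N}.
$$
The construction depends on three parameters, to be chosen later, which satisfy
$$
0<r_*\leq\eta/N\,,\qquad L>1\,,\qquad N-\sigma<\nu\leq p\,.
$$

For $j\in\mathbb Z$ take a maximal $2^{j-2}$-separated subset of $\partial\Omega$. Let $\mathcal B_j$ consist of the balls of radius $2^j$ centered at its points, and let $\mathcal B:=\bigcup_j\mathcal B_j$. A point lies in at most $9^N$ balls of $\mathcal B_j$. If $\dist(x,\partial\Omega)\leq2^{j-2}$, then one of these balls contains $B(x,2^{j-1})$.

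For $B\in\mathcal B$ with center $z_B$ and radius $R=R_B$ put $B^\circ:=B\cap\{d>r_*R\}$. Let $\tau_B$ be the smallest $\tau\geq0$ such that
\begin{equation}\label{eq:tau}
\int_{B^\circ\cap\{u>\tau(d/R)^a\}}\frac{dy}{d(y)}\leq\eta R^{N-1}.
\end{equation}
If $\tau_B>0$, then by minimality
\begin{equation}\label{eq:FB}
\int_{F_B}\frac{dy}{d(y)}\geq\eta R^{N-1},\qquad F_B:=B^\circ\cap\{u\geq\tau_B(d/R)^a\}\,.
\end{equation}
The part of a convex hypersurface inside $B$ has area at most that of $\partial B$. So the coarea formula gives $|B\cap\{0<d\leq r_*R\}|\leq Nr_*R^N$. Since $d<R$ on $B$, it follows that
\begin{equation}\label{eq:quantile}
|B\cap\{u>\tau_B\}|\leq2\eta R^N.
\end{equation}

We call $B$ \emph{selected} if $\tau_B>0$ and $\tau_{B'}\leq\tau_B$ whenever $B\subset B'\in\mathcal B$. By \eqref{eq:FB} and $u\in L_q$, the numbers $\tau_B$ tend to zero uniformly as $R_B\to\infty$. Hence every $B$ with $\tau_B>0$ lies in a selected ball $B'$ with $\tau_{B'}\geq\tau_B$. Selected balls exist: otherwise \eqref{eq:quantile} and Lemma \ref{harnack}, applied to $B(x,d(x)/4)$ with $\lambda\to0$, would give $u\equiv0$. Let
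$$
\mathcal T:=\sum_{B\ \text{selected}}\tau_B^p\,R_B^{N-\sigma}.
$$

\begin{lemma}\label{packing}
Let $m\in X$ satisfy $0\leq m\leq u$, and $m\geq\min\{u,\tau_B\}$ on every selected ball $B$. Then
$$
Q[m]\geq c^N\,\frac{(1-r_*^a)^p\,r_*^{p'(1+a)}}{\log(1/r_*)}\ \mathcal T\,.
$$
\end{lemma}

\begin{proof}
Let $B$ be selected, with radius $R$, and let $y\in F_B$. Then
\begin{equation}\label{eq:my}
m(y)^p\geq\tau_B^p\,(d(y)/R)^{\sigma-1}\geq\tau_B^p\,r_*^{\sigma-1}.
\end{equation}
Put $r_1:=r_*^{p'}/64$ and $T:=d(y)/r_1\geq R$. Consider the points $z=y+te$ with
$$
T<t<2T\,,\qquad e\in\Sigma(y)\,,\qquad\rho(y,-e)\leq2d(y)\,.
$$
For almost every $y$ and almost every $e$ with $e\cdot n(y)\geq1/2$, one of $\pm e$ is admissible, by \eqref{eq:rho}. So these points fill a set of measure at least $3^{-N}T^N$. This set and $B$ lie in $B(z_B,3T)$, and hence in a ball $B'\in\mathcal B$ of radius less than $12T$. Since $\tau_{B'}\leq\tau_B$, \eqref{eq:quantile} shows that $m(z)\leq\tau_B$ on at least half of the set.

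For such $z$ the number $\theta$ of Lemma \ref{remainder} is at most $(2r_1)^a$. As $a(p-1)\geq1/5$, this gives $\theta^{p-1}\leq r_*^{\sigma-1}/2$. By \eqref{eq:my},
$$
m(y)^p-\theta^{p-1}m(z)^p\geq\tfrac12m(y)^p.
$$
Moreover $(\theta^{-1}-1)^{p-1}\geq(1-r_*^a)^p(2r_1)^{1+a-\sigma}$ and $k(y,z)\geq(2T)^{-N-\sigma}$. Using \eqref{eq:my} again, we see that the inner integral in Lemma \ref{remainder} is at least
$$
c^N(1-r_*^a)^p\,r_*^{p'(1+a)}\,\frac{\tau_B^pR^{1-\sigma}}{d(y)}\,.
$$
We integrate over $F_B$, use \eqref{eq:FB} and sum over $B$. The lemma follows because a point belongs to at most $9^N(1+\log_2(1/r_*))$ of the sets $B^\circ$.
\end{proof}

The choice $m=u$ shows that $\mathcal T<\infty$. Let $\gamma:=\nu/p\leq1$ and $P(x):=\min\{1,|x|^{-\gamma}\}$, and define
$$
\Lambda(x):=L\sup_{B\ \text{selected}}\tau_B\,P\Big(\frac{x-z_B}{R_B}\Big)\,,\qquad w:=\max\{u,\Lambda\}\,,\qquad m:=\min\{u,\Lambda\}\,.
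$$
We have $P(y)\geq P(x)(1+|x-y|/\max\{1,|x|\})^{-\gamma}$. This implies, first,
\begin{equation}\label{eq:EP}
E[P]\leq2N\Big(1+\frac N{\nu+\sigma-N}\Big)\int_0^\infty\big(1-(1+t)^{-\gamma}\big)^p\frac{dt}{t^{1+\sigma}}\,.
\end{equation}
Second, since the centers $z_B$ lie on $\partial\Omega$, it implies
\begin{equation}\label{eq:slow}
\Lambda(y)\geq\Lambda(x)\big(1+|x-y|/d(x)\big)^{-\gamma}\qquad\text{for}\ x\in\Omega,\ y\in\R^N.
\end{equation}
Bounding suprema by sums, we find that $\Lambda\in L_q$ and
\begin{equation}\label{eq:EL}
E[\Lambda]\leq L^pE[P]\,\mathcal T\,.
\end{equation}
Thus $w\in\dot W^s_p(\R^N)$, and Lemma \ref{packing} applies to $m$.

To each $x\in\Omega$ we attach a ball $B_x\in\mathcal B$ with
$$
B(x,Md(x))\subset B_x\,,\qquad2Md(x)\leq R_{B_x}<4Md(x)\,.
$$
Then $\tau_{B_x}\leq\Lambda(x)/L$, and \eqref{eq:quantile} gives
\begin{equation}\label{eq:density}
\big|B(x,d(x))\cap\{u>\Lambda(x)/L\}\big|<\tfrac12\,(d(x)/20)^N.
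\end{equation}

\begin{lemma}\label{tail}
For $A_0\geq2$,
$$
\int_{\{u>A_0\Lambda\}}\frac{u^p}{d^\sigma}\,dx\leq C^pA_0^{-\kappa p}\int_{\{u>2\Lambda\}}\frac{\Lambda^p}{d^\sigma}\,dx\,.
$$
\end{lemma}

\begin{proof}
Let $x\in\Omega$ be a density point of $F:=\{u>2\Lambda\}$ and put $\lambda:=\Lambda(x)$. By \eqref{eq:slow} we have $\lambda/2\leq\Lambda\leq2\lambda$ on $B(x,d(x)/4)$. By \eqref{eq:density} and continuity there is an $r<d(x)/20$ with $|F\cap B(x,r)|=r^N/2$. On the other half of $B(x,r)$ we have $u\leq4\lambda$. So Lemma \ref{harnack} applies to $B(x,5r)$ at the level $4\lambda$, and yields
$$
\int_{B(x,5r)\cap\{u>A_0\Lambda\}}\frac{u^p}{d^\sigma}\,dy\leq C^pA_0^{-\kappa p}\,\frac{\lambda^pr^N}{d(x)^\sigma}\leq C^pA_0^{-\kappa p}\int_{F\cap B(x,r)}\frac{\Lambda^p}{d^\sigma}\,dy\,.
$$
Apply Vitali's covering lemma to the density points in a bounded set, sum, and let the set increase to $\Omega$.
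\end{proof}

To compare $E[w]$ with $Q[u]$ we introduce, for $x\in\Omega$ and $\alpha>0$, a gain and a loss:
\begin{align*}
g(x,\alpha)&:=\int_{\Omega\cap\{u\leq\Lambda\}}\big(J(\alpha-u(y))-J(\alpha-\Lambda(y))\big)\,k(x,y)\,dy\,,\\
\ell(x,\alpha)&:=\int_{\Omega^c}J(\alpha-\Lambda(y))\,k(x,y)\,dy+\frac D2\,\frac{\alpha^{p-1}}{d(x)^\sigma}\,.
\end{align*}
Since $J$ is increasing and $\int_{\Omega^c}k(x,y)\,dy\leq(N/\sigma)d(x)^{-\sigma}$,
\begin{equation}\label{eq:crude}
g(x,\alpha)\geq0\,,\qquad\ell(x,\alpha)\leq C\alpha^{p-1}d(x)^{-\sigma}.
\end{equation}

\begin{proposition}\label{criterion}
For every $c_0>0$ there is an $A_0=A_0(\delta,c_0)\geq2$ such that the following two conditions imply $E[w]\leq Q[u]$.
\begin{enumerate}
\item[(i)] $E[\Lambda]\leq Q[m]$.
\item[(ii)] For $x\in\Omega$ and $\Lambda(x)\leq\alpha\leq A_0\Lambda(x)$,
$$
g(x,\alpha)\geq2\ell(x,\alpha)\qquad\text{and}\qquad g(x,\alpha)\geq c_0^p\,\Lambda(x)^{p-1}d(x)^{-\sigma}.
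$$
\end{enumerate}
\end{proposition}

\begin{proof}
Consider
$$
|u(x)-u(y)|^p+|\Lambda(x)-\Lambda(y)|^p-|w(x)-w(y)|^p-|m(x)-m(y)|^p.
$$
This vanishes if both or neither of $x,y$ lie in $\{u>\Lambda\}$. If only $x$ does, it equals
$$
p\int_{\Lambda(x)}^{u(x)}\big(J(\alpha-u(y))-J(\alpha-\Lambda(y))\big)\,d\alpha\,.
$$
Let $\mathcal U:=\{(x,\alpha):\Lambda(x)<\alpha<u(x)\}$. The first of the following identities has just been shown, the second holds because $w=\Lambda$ on $\Omega^c$, and the third is clear:
\begin{align*}
E_\Omega[u]+E_\Omega[\Lambda]&=E_\Omega[w]+E_\Omega[m]+2p\iint_{\mathcal U}g\,d\alpha\,dx\,,\\
E[w]-E_\Omega[w]&=E[\Lambda]-E_\Omega[\Lambda]+2p\iint_{\mathcal U}\int_{\Omega^c}J(\alpha-\Lambda(y))k(x,y)\,dy\,d\alpha\,dx\,,\\
\int_\Omega\frac{u^p}{d^\sigma}\,dx&=\int_\Omega\frac{m^p}{d^\sigma}\,dx+p\iint_{\mathcal U}\frac{\alpha^{p-1}}{d^\sigma}\,d\alpha\,dx\,.
\end{align*}
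The integrals converge absolutely, as all the energies are finite. Combining the identities gives
$$
Q[u]-E[w]=Q[m]-E[\Lambda]+2p\iint_{\mathcal U}(g-\ell)\,d\alpha\,dx\,.
$$
By (ii) and \eqref{eq:crude} the last term is at least
$$
c_0^p\int_{\{u>2\Lambda\}}\frac{\Lambda^p}{d^\sigma}\,dx-C\int_{\{u>A_0\Lambda\}}\frac{u^p}{d^\sigma}\,dx\,.
$$
By Lemma \ref{tail} this is non-negative if $A_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{major} in case (b)}

We take $c_0=1$, the corresponding $A_0$, and
$$
r_*:=\min\{\eta/N,\,2^{-1/a}\}\,,\qquad\nu:=2\epsilon N\,.
$$
For small $\epsilon$ we have $\gamma\leq4\epsilon s\leq1$. We shall choose first $L$ and then $\epsilon$.

Fix $x\in\Omega$ and write $\lambda=\Lambda(x)$, $d=d(x)$. By \eqref{eq:density}, Lemma \ref{harnack} applies to $B(x,d/4)$ at the level $\lambda/L$. For $L\geq4$ it gives
$$
|B(x,d/4)\cap\{u>\lambda/4\}|\leq(C/L)^pd^N=:t^N/2\,.
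$$
If $L$ is large, then $t\leq d/4$. On half of $B(x,t)$ we then have $u\leq\lambda/4$ and $\Lambda\geq\lambda/2$. Since $p\geq2$ and $\sigma\geq\delta N$, it follows for $\alpha\geq\lambda$ that
$$
g(x,\alpha)\geq\tfrac12\,t^{-\sigma}(\lambda/4)^{p-1}\geq(cL^\delta)^p\lambda^{p-1}d^{-\sigma}.
$$
In view of \eqref{eq:crude}, condition (ii) holds for some $L$ depending only on $\delta$.

Since $r_*^a\leq1/2$ and $r_*\geq c^p$, Lemma \ref{packing} gives $Q[m]\geq c^p\mathcal T$. In \eqref{eq:EP} we use $\nu+\sigma-N\geq\epsilon N$ and
$$
1-(1+t)^{-\gamma}\leq\gamma\log(1+t)\leq\gamma\min\{t,\,(2/s)\,t^{s/2}\}\,.
$$
This gives $E[P]\leq C\epsilon^{-1}(8\epsilon)^p\leq C(8\sqrt\epsilon)^p$. By \eqref{eq:EL}, condition (i) holds if $\epsilon$ is small in terms of $\delta$. Proposition \ref{criterion} completes the proof. \qed

\subsection{Proof of Theorem \ref{major} in case (a)}\label{sec:a}

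Let $\epsilon_1$ be the value of $\epsilon$ found in case (b). We may assume $\sigma\leq(1-\epsilon_1)N$, so that $\delta\leq b_1\leq C$. The symbol $o(\cdot)$ refers to the limit $s\to0$ with $\delta$ fixed, uniformly in everything else. In this limit $p\to\infty$ and $a\to0$. Moreover $N\leq sp/\delta$, so $C^N=e^{o(p)}$.

\emph{Choice of the parameters.} By \eqref{eq:b} and (a),
$$
b_1-b_0\geq\frac{\sigma-\sqrt N}N\geq\frac{\max\{\delta,\,\delta N-\sqrt N\}}N\geq c\,.
$$
We put
$$
b:=\frac{b_0+b_1}2\,,\qquad\nu:=\frac{2\sigma}{b+b_1}\,,\qquad r_*:=\frac\eta N\,\sigma^{-1/a}.
$$
Then $c\leq b\leq C$ and $\gamma=o(1)$, and both $\nu+\sigma-N$ and $\sigma-\nu b$ are at least $c\sigma$. Also $\phi(b)\leq(1-c)\phi(b_0)$. We can therefore fix $L\in(1,4/3]$, depending only on $\delta$, with $L^2\phi(b)\leq\phi(b_0)$.

\emph{Condition }(i). We have $r_*^a\leq1/\sigma$, $\sigma^{-1/a}\geq e^{-p}$ and $p'(1+a)=1+o(1)$. So Lemma \ref{packing} and \eqref{eq:b} give
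$$
Q[m]\geq e^{-o(p)}\phi(b_0)^p\,\mathcal T\,.
$$
In \eqref{eq:EP} we bound $(1-(1+t)^{-\gamma})^p$ by $(\gamma t)^p$ for $t\leq1$ and by $\phi(b)^p(1+t)^{\nu b}$ for $t\geq1$. This gives $E[P]\leq e^{o(p)}\phi(b)^p$. By \eqref{eq:EL} we conclude that $E[\Lambda]\leq e^{o(p)}L^{-p}Q[m]$, and (i) holds for small $s$.

\emph{A lower bound for the gain.} Let $A_0\geq2$ be a constant depending only on $\delta$, to be fixed below. Let $x\in\Omega$, $\lambda=\Lambda(x)$, $d=d(x)$ and $\alpha=A\lambda$ with $1\leq A\leq A_0$. Put
$$
G:=N\int_{\{e\cdot n\geq1/M\}}\rho(x,e)^{-\sigma}\,de\,.
$$
We claim that
\begin{equation}\label{eq:G}
G\geq6^{-N}d^{-\sigma}\qquad\text{and}\qquad G\geq\frac\delta4\,\frac D{D_1}\,d^{-\sigma}.
\end{equation}
The first bound comes from the cap $\{e\cdot n\geq1/2\}$. For the second, consider the probability measure proportional to $(e\cdot n)_+^\sigma\,de$. Under it $(e\cdot n)^2$ has mean $(\sigma+1)/(\sigma+N)\geq\delta/2$. So $(e\cdot n)^2\geq\delta/4=M^{-2}$ with probability at least $\delta/4$, and \eqref{eq:rho} gives the claim.

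For $8Mr_*\leq r\leq1/2$ consider the layer
$$
Y:=\{x+(1-r')\rho(x,e)\,e:\ e\cdot n\geq1/M,\ r/2<r'<r\}\,.
$$
In polar coordinates, $\int_Yk(x,y)\,dy\geq rG/2$. Let $R$ be the radius of $B_x$. For $y\in Y$ we have $d/2\leq|x-y|<Md$. Since the distance to the boundary is concave, we also have
$$
r_*R<rd/2\leq d(y)\leq rR\,.
$$
Hence $Y\subset B_x^\circ$, and by \eqref{eq:tau} the part of $Y$ where $u>\lambda r^a/L$ has measure at most $r\eta R^N$. The integral of $k(x,\cdot)$ over this part is at most $r\eta(16M)^Nd^{-\sigma}\leq rG/4$. On the rest of $Y$ we use $\Lambda\geq(1+M)^{-\gamma}\lambda$ and obtain
$$
g(x,\alpha)\geq\tfrac14\,rG\lambda^{p-1}\Big((A-r^a/L)^{p-1}-\big(A-(1+M)^{-\gamma}\big)^{p-1}\Big).
$$
Here $(1+M)^{-\gamma}\to1$, whereas $r^a/L\leq1/L$ and $A\leq A_0$. So for small $s$,
\begin{equation}\label{eq:gain}
g(x,\alpha)\geq\tfrac18\,rG\lambda^{p-1}(A-r^a/L)^{p-1}\qquad\text{whenever}\quad\tfrac12\sigma^{-1/a}\leq r\leq\tfrac12\,.
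\end{equation}

\emph{The interaction with the complement.} The function $(A-\theta)\theta^b$ attains its maximum on $[0,1]$ at $\theta_A:=\min\{1,Ab/(1+b)\}$. Since $b>b_0$ and $b\geq c$, we have $\theta_A\geq\max\{1/\sigma,c\}$. By \eqref{eq:slow} and $\sigma-\nu b\geq c\sigma$, the first term of $\ell(x,\alpha)$ is at most
$$
\frac{N\lambda^{p-1}}{d^\sigma}\int_1^\infty\big(A-(1+t)^{-\gamma}\big)^{p-1}\frac{dt}{t^{1+\sigma}}\leq e^{o(p)}\big((A-\theta_A)\theta_A^b\big)^{p-1}\frac{\lambda^{p-1}}{d^\sigma}\,.
$$
On the other hand, \eqref{eq:gain} with $r=\frac12\theta_A^{1/a}\geq\frac12\theta_A^{bp}$ and \eqref{eq:G} give
\begin{equation}\label{eq:gain2}
g(x,\alpha)\geq e^{-o(p)}\big((A-\theta_A/L)\theta_A^b\big)^{p-1}\frac{\lambda^{p-1}}{d^\sigma}\,.
\end{equation}
Since $A-\theta_A/L\geq(1+c/A_0)(A-\theta_A)$, the first term of $\ell$ is at most $g/4$ for small $s$.

Moreover $A-\theta_A/L\geq1-1/L$. So for small $s$, \eqref{eq:gain2} yields the second inequality in (ii) with a constant $c_0=c_0(\delta)$ that does not depend on $A_0$. We fix $A_0=A_0(\delta,c_0)$ as in Proposition \ref{criterion}.

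\emph{The Hardy term.} Let $\vartheta:=(p-1-\sigma)/p=1-o(1)$. We use $1-r\geq1-r^a$ and $(1-r^a)^\vartheta\leq1-\vartheta r^a$, and then Stirling's formula, to find
$$
D_1\leq2\int_0^1(1-\vartheta r^a)^p\,dr\leq2\vartheta^{-1/a}\,\frac{\Gamma(1+1/a)\,\Gamma(1+p)}{\Gamma(1+p+1/a)}\leq C\vartheta^{-1/a}a^{-1/2}\phi(b_0)^p.
$$
By \eqref{eq:G} the second term of $\ell(x,\alpha)$ is thus at most $e^{o(1/a)}\phi(b_0)^pG\alpha^{p-1}$.

We apply \eqref{eq:gain} with $r=(L/\sigma)^{1/a}$. This is admissible for small $s$, because $L/\sigma\leq4/(3\sqrt2)<1$. Using $A-1/\sigma\geq A(1-1/\sigma)$ and \eqref{eq:b} we get
$$
g(x,\alpha)\geq\tfrac18\,L^{1/a}\phi(b_0)^p\,G\alpha^{p-1}.
$$
As $1/a\to\infty$, the second term of $\ell$ is also at most $g/4$ for small $s$. This proves (ii), and Proposition \ref{criterion} completes the proof. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{add}}\label{sec:scaling}

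With $w$ from Theorem \ref{major},
$$
Q[u]\geq E[w]\geq S_{N,p,s}\|w\|_q^p\geq S_{N,p,s}\|u\|_q^p\,.
$$
The same argument gives $Q[u]\geq\int V|u|^p\,dx$.

Any function in $C_0^\infty(\R^N)$ can be scaled into $\Omega$ about a point $x_0\in\Omega$, and $E_\Omega\leq E$. Hence $S_{N,p,s}$ and $\mathcal C_{N,p,s}$ are optimal.

Next, $\Omega$ has a boundary point with a unique supporting hyperplane. We may assume that this point is the origin and that $\Omega\subset\R^N_+$. Then any function in $C_0^\infty(\R^N_+)$ can be scaled into $\Omega$, and we have $E_\Omega\leq E_{\R^N_+}$ and $d(x)\leq x_N$. So the optimality of $\mathcal D_{N,p,s}$ follows from its optimality on the half-space \cite{FS2}. \qed

\subsection{Proof of Theorem \ref{threshold}}

By the scaling argument of Subsection \ref{sec:scaling} we may take $\Omega=\R^N_+$. Constants may now depend on everything except $p$. We shall take half of an almost optimal function on $\R^N$ and make it vanish on the boundary at negligible cost.

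Since $\sigma<\sqrt N$, we have $b_1<b_0$ and $\phi(b_0)<\phi(b_1)$. Fix $\beta>0$ with $e^{\beta(\sigma-1)}\phi(b_0)<\phi(b_1)$. Then fix $\mu>\sigma-1$, $\nu>N-\sigma$ and $0<b'<b$ such that
\begin{equation}\label{eq:choice}
\mu b<1\,,\qquad\nu b'<\sigma\,,\qquad e^{\beta(\sigma-1)}\phi(b)<\phi(b_1)\,,\qquad e^{-\beta}\phi(b')<\phi(b_1)\,.
\end{equation}
This is possible with $(\mu,\nu,b,b')$ close to $(\sigma-1,N-\sigma,b_0,b_1)$. Put $h:=e^{-\beta p}$, $Z:=\{0<x_N<h|x|\}$ and, on $\R^N_+$,
$$
f(x):=\min\Big\{1,\frac{x_N}{h|x|}\Big\}^\mu\min\{1,|x|^{-\nu}\}\,,\qquad\psi:=f^{1/p}.
$$
In polar coordinates one finds $\int_{\R^N_+}fx_N^{-\sigma}\,dx\leq Ch^{1-\sigma}$. We claim that
\begin{equation}\label{eq:layer}
I:=\int_{\R^N_+}\int_Z(\psi(x)-\psi(y))_+^p\,k(x,y)\,dy\,dx=o\big(\phi(b_1)^p\big)\qquad\text{as}\ p\to\infty\,.
\end{equation}
By the definition of $\phi$,
\begin{equation}\label{eq:pair}
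(\psi(x)-\psi(y))_+^p\leq\phi(b)^pf(x)^{1+b}f(y)^{-b},
\end{equation}
and the same holds with $b'$. We split $I$ into three parts.

If $|x-y|<x_N/2$, then $\psi(x)-\psi(y)\leq(C/p)\,\psi(x)|x-y|/x_N$. These pairs contribute at most $(C/p)^ph^{1-\sigma}$.

If $x_N/2\leq|x-y|<|x|/2$, then $f(y)\geq cf(x)\min\{1,y_N/x_N\}^\mu$. By \eqref{eq:pair} and $\mu b<1$, the $y$-integral is at most $C\phi(b)^pf(x)x_N^{-\sigma}$. These pairs contribute at most $C\phi(b)^ph^{1-\sigma}$.

If $|x-y|\geq|x|/2$, then $|x-y|\geq\max\{|x|,|y|\}/3$. We integrate first over the directions in $Z$, using $\mu b'<1$, and then over $|y|$, using $\nu b'<\sigma$. This gives
$$
\int_Z\frac{f(y)^{-b'}\,dy}{\max\{|x|,|y|\}^{N+\sigma}}\leq Ch\,\frac{\max\{1,|x|\}^{\nu b'}}{|x|^\sigma}\,.
$$
By \eqref{eq:pair} with $b'$, these pairs contribute at most $Ch\phi(b')^p$. Now \eqref{eq:layer} follows from \eqref{eq:choice}.

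Symmetric decreasing rearrangement does not increase $E$ \cite{AL}. So there is a non-zero, bounded, compactly supported, radial and non-increasing $U\geq0$ with
$$
E[U]\leq(1+1/p)\,S_{N,p,s}\|U\|_q^p\,.
$$
Let $U_j$ be its value at $|x|=2^{j-1}$, and define on $\R^N_+$
$$
\Psi(x):=\sup_{j\in\mathbb Z}U_j\,\psi(2^{-j}x)\,,\qquad u:=\min\{U,\Psi\}\,.
$$
Then $u=U$ on $\R^N_+\setminus Z$, so $\|u\|_q^q\geq(\frac12-Ch)\|U\|_q^q$.

Suppose $u(x)>u(y)$. If $u(y)=U(y)$, then $u(x)-u(y)\leq U(x)-U(y)$. Otherwise $y\in Z$ and $u(x)-u(y)\leq\Psi(x)-\Psi(y)$. Since $Z$ is a cone, it follows that
$$
E_{\R^N_+}[u]\leq E_{\R^N_+}[U]+2I\sum_jU_j^p\,2^{j(N-\sigma)}.
$$
By symmetry, $E_{\R^N_+}[U]\leq\frac12E[U]$. By monotonicity of $U$ and \eqref{eq:jfa},
$$
\sum_jU_j^p\,2^{j(N-\sigma)}\leq C\int_{\R^N}\frac{U^p}{|x|^\sigma}\,dx\leq\frac{C\,E[U]}{\mathcal C_{N,p,s}}\,.
$$
Restricting the integral in \eqref{eq:C} to $r^{(N-\sigma)/p}<b_1/(1+b_1)$ shows that $\mathcal C_{N,p,s}\geq c\,\phi(b_1)^p$. Together with \eqref{eq:layer} this gives $E_{\R^N_+}[u]\leq(\frac12+o(1))E[U]$. Since $p/q=1-\sigma/N$, we arrive at
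$$
E_{\R^N_+}[u]\leq\big(2^{-\sigma/N}+o(1)\big)\,S_{N,p,s}\|u\|_q^p\,.
$$

Finally, $\int u^px_N^{-\sigma}\,dx\leq\int\Psi^px_N^{-\sigma}\,dx<\infty$. So the extension of $u$ by zero is a compactly supported function in $\dot W^s_p(\R^N)$. Translating it into $\R^N_+$ and mollifying, we approximate it in that space by functions in $C_0^\infty(\R^N_+)$. \qed

\end{document}
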